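# Lines, conics, and splitting of contractions of Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\colon X\to Y$ be a contraction of fiber type of a complex Fano manifold, with general fiber $F$. We show that free rational curves in $Y$ which degenerate to unions of curves of anticanonical degree one force $f$ to be close to a trivial fibration. If $Y$ is smooth and contains a very free curve of this kind, then $f$ is a fiber bundle outside codimension two, and $\rho_X-\rho_Y-\rho_F$ is the number of exceptional divisors of $f$. When the curves are conics, we give conditions under which $X\cong Y\times F$. This extends to targets of any dimension the product theorems of Mori–Mukai and of Casagrande for contractions onto surfaces.

## 1. Introduction

Let $X$ be a smooth complex Fano variety of dimension $n$, with Picard number $\rho_X$. It is expected that $\rho_X\le\frac92n$, and that $X$ tends to be a product when $\rho_X$ is large [Deb03, Cas08]. In dimension four, $X$ is a product of surfaces if $\rho_X>12$ [Cas24], and even if $\rho_X>9$ [Cas25]. Call *line* a rational curve of anticanonical degree one. By the proof of the generalized Mukai conjecture [OAI26], $X$ contains lines as soon as $\rho_X>n$.

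In [Cas08], Casagrande proposed to estimate $\rho_X$ through a contraction $f\colon X\to Y$ of fiber type with general fiber $F$. She called $f$ *quasi elementary* if the classes of curves in $F$ span the kernel of $f_*\colon\mathcal N_1(X)\to\mathcal N_1(Y)$. For such $f$ she proved that $X\cong Y\times F$ when $Y$ is a surface with $\rho_Y\ge3$. She also proved that $X$ has a del Pezzo factor when $Y$ is a threefold with $\rho_Y\ge6$. For $n=3$ the first statement goes back to [MM81, Proposition 8].

These proofs use the classification of the possible targets. We replace it by a property of the rational curves of $Y$, which makes sense in every dimension.

A *free family* on $Y$ is an irreducible component $V$ of the space of stable maps $\overline M_{0,0}(Y)$ whose general member is a free morphism $\mathbb P^1\to Y_{reg}$. Its *degree* is $\delta=-K_Y\cdot V$. We say that $V$ is *breakable* if some member has at least $\delta$ non-contracted components. If $Y$ is Fano, these components are lines.

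Our first result applies to arbitrary contractions of fiber type. A prime divisor $D\subset X$ is *exceptional* if $f(D)$ has codimension at least two.

**Theorem 1.1.** *Let $X$ be a Fano manifold and $f\colon X\to Y$ a contraction of fiber type onto a smooth variety, with general fiber $F$ and with $e$ exceptional prime divisors. Suppose that $Y$ has breakable free families $V_1,\dots,V_k$ such that every prime divisor of $Y$ has positive degree on some $V_i$. Then:*

1. *outside a closed subset of codimension at least two in $Y$, the morphism $f$ is smooth and all its fibers are isomorphic to $F$;*
2. *$\rho_X=\rho_Y+\rho_F+e$, and $f$ is quasi elementary if and only if $e=0$;*
3. *if $e=0$ and $\operatorname{Aut}(F)$ is finite, then $X\cong Y\times F$ over $Y$.*

The hypothesis holds, for instance, if $Y$ has one breakable family of very free curves.

For families of degree two we need no assumption on $\operatorname{Aut}(F)$. We say that $V_1,\dots,V_k$ *generate* $Y$ if every rational function on $Y$ which is constant along the general member of each $V_i$ is constant. For a closed subset $P\subseteq Y$, we write $\mathcal N_1(P,Y)$ for the span in $\mathcal N_1(Y)$ of the curves contained in $P$.

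**Theorem 1.2.** *Let $X$ be a Fano manifold and $f\colon X\to Y$ a contraction of fiber type with general fiber $F$. Suppose that $-K_Y$ is Cartier and ample, and that $Y$ is generated by breakable free families $V_1,\dots,V_k$ of degree two. Then $X\cong Y\times F$ over $Y$ in each of the following cases:*

1. *$f$ is quasi elementary, and there is no surface $P\subseteq Y$ with $\mathcal N_1(P,Y)=\mathbb R[V_i]$ for some $i$;*
2. *$f$ is smooth;*
3. *$Y$ is smooth and $f$ contracts no line.*

In case 1 the smoothness of $Y$ is part of the conclusion. Del Pezzo surfaces with $\rho\ge3$ satisfy the hypotheses on $Y$, so we recover the product statement of [Cas08, Theorem 1.1(i)]. The following are applications in arbitrary dimension.

**Corollary 1.3.** *Let $Y$ be a Fano manifold of one of the following types.*

1. *$Y$ has conic bundle structures $p_1,\dots,p_k$, each with a reducible fiber, and no non-constant rational function is constant along the general fibers of all the $p_i$.*
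2. *$Y$ is a smooth divisor of multidegree $(1,\dots,1)$ in $(\mathbb P^1)^{d+1}$, with $d\ge3$.*
3. *$Y$ is toric, and the vector space of its fan is spanned by the primitive ray generators $v$ with this property: $-v$ is also a ray generator, and the general orbit closures of the one-parameter subgroup $v$ are not fibers of a $\mathbb P^1$-bundle structure on $Y$.*

*Then every quasi elementary contraction of a Fano manifold onto $Y$ is the projection of a product. For type 2, so is every equidimensional contraction.*

*More generally, a Fano manifold with a quasi elementary contraction onto a product $Y\times Y'$ has $Y$ as a direct factor.*

These results concern the splitting part of the strategy of [Cas08], and they fall short of the bound $\rho_X\le\frac92n$. In particular we do not prove that a large Picard number implies our hypotheses. Nor do we know whether the condition on surfaces in Theorem 1.2(1) is necessary.

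The main idea is that a lifting to $X$ of a general member of a breakable family has degree at least $\delta$, because it specializes to a curve with at least $\delta$ components. Bend and break provides a lifting of degree at most $\delta$, and equality makes $f$ trivial over the curve. The upper bound is a classical argument, in the spirit of [KMM92, BCDD03]; see also [LT19] for sections of minimal degree. The closest triviality statement that we know is [Wat23, Proposition 3.1], on contractions onto $\mathbb P^1$ of Fano manifolds without lines. The splitting criterion of section 3 is an elementary relative of the results of [CH19] on nef relative anticanonical divisors.

Section 2 collects preliminary facts. In section 4 we lift breakable curves and prove Theorem 1.1. In section 5 we study the degenerations of the liftings and prove Theorem 1.2. Section 6 contains the proof of Corollary 1.3 and some examples.

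## 2. Preliminaries

We work over $\mathbb C$. A *contraction* is a surjective morphism with connected fibers between normal projective varieties. The degree of a curve always means its anticanonical degree. For a contraction $f\colon X\to Y$ with $X$ smooth and $K_Y$ Cartier, we set
$$n=\dim X,\qquad d=\dim Y,\qquad m=n-d,\qquad L=-K_X+f^*K_Y .$$
If $X$ is Fano, then $L$ is $f$-ample.

**Lemma 2.1.** *Let $f\colon X\to Y$ be a quasi elementary contraction of a Fano manifold.*

1. *$Y$ is factorial.*
2. *If $D\subset X$ is a prime divisor with $f(D)\ne Y$, then $f(D)$ is a divisor and $D=f^*(f(D))$.*
3. *The morphism $f$ is flat over an open subset $Y^0\subseteq Y_{reg}$ whose complement in $Y$ has codimension at least three.*
4. *$Y_{reg}$ is simply connected.*

*Proof.* The first two statements are [Cas08, Lemmas 3.9(i) and 3.10(i)]. By [Cas08, Lemma 3.9(ii)], $f$ is equidimensional outside codimension three.

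If $d\ge2$, let $S\subseteq Y$ be a general complete intersection surface. Then $f^{-1}(S)$ is smooth, and $f^{-1}(S)\to S$ is an equidimensional contraction with relatively ample anticanonical divisor. So $S$ is smooth by [Cas08, Lemma 3.10(ii)], and hence $Y$ is smooth along $S$. Thus $\operatorname{Sing}Y$ has codimension at least three. An equidimensional morphism of smooth varieties is flat, which gives 3.

By 2, the complement of $f^{-1}(Y_{reg})$ has codimension at least two in the simply connected manifold $X$. Hence $f^{-1}(Y_{reg})$ is simply connected. Since $f$ is proper with connected fibers, so is $Y_{reg}$. ∎

**2.2. Chains of rational curves.** Let $Z$ be a normal projective variety, and let $W_1,\dots,W_k$ be irreducible closed subsets of $\overline M_{0,0}(Z)$. For $z\in Z$, let $\operatorname{Ch}_N(z)$ be the closed set of points joined to $z$ by a connected chain of at most $N$ members of the $W_i$. We use two standard facts.

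**(C1)** The space $\mathcal N_1(\operatorname{Ch}_N(z),Z)$ is contained in the span of the irreducible components of the members of the $W_i$ [Kol96, IV.3.13.3].

**(C2)** If the $W_i$ cover $Z$, there are a dense open subset $Z^*\subseteq Z$, a proper morphism $q\colon Z^*\to T$, and an integer $N$ with the following property. For every $z\in Z^*$, the fiber of $q$ through $z$ is the whole chain equivalence class of $z$, and it equals $\operatorname{Ch}_N(z)$ [Kol96, IV.4.16].

We call $q$ the *quotient* by the $W_i$. Its general fiber is irreducible.

We also use two properties of free curves [Kol96, II.3]. A rational curve moving in a covering family of a manifold has degree at least two. The general member of a free family avoids any given closed subset of codimension two.

## 3. A splitting criterion

**Proposition 3.1.** *Let $X$ be a smooth projective variety and $f\colon X\to Y$ a contraction with general fiber $F$. Assume that $K_Y$ is Cartier, $Y_{reg}$ is simply connected, and $L$ is $f$-ample.*

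*Let $W_1,\dots,W_k\subseteq\overline M_{0,0}(X)$ be irreducible closed covering families, with quotient $q\colon X^*\to T$. Suppose that $L$ has degree zero on every component of every member of the $W_i$, and that $F$ dominates $T$. Then $X\cong Y\times F$ over $Y$.*

*Proof.* By (C1), $L$ is numerically trivial on every $\operatorname{Ch}_N(x)$. Since $L$ is $f$-ample,
$$f\text{ is finite on }\operatorname{Ch}_N(x)\text{ for every }x\in X.\tag{3.2}$$

Let $G$ be a general fiber of $q$. It is smooth and connected, and $\dim G\ge n-m=d$ because $F$ dominates $T$. So $G\to Y$ is finite and surjective. Moreover $K_G=K_X|_G\equiv f^*K_Y|_G$. The ramification divisor is therefore effective and numerically trivial, hence zero. By purity, $G\to Y$ is étale over $Y_{reg}$. It thus has degree one, and is an isomorphism.

Let $H$ be the normalization of the closure in $\operatorname{Chow}(X)$ of the family of these subvarieties $G$. Denote by $G_h$ the support of the cycle corresponding to $h\in H$.

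Any two points of a general $G$ are joined by a chain of length at most $N$, and this is a closed condition on $X\times X$. Every pair of points of $G_h$ is a limit of such pairs. Indeed, $G_h$ is the support of a flat limit of general members over a smooth curve, and the fiber square of a flat family is flat. Hence
$$G_h\subseteq\operatorname{Ch}_N(x)\quad\text{for all }h\in H\text{ and }x\in G_h.\tag{3.3}$$

Let $U\subseteq H\times X$ be the universal family, with its reduced structure. By (3.2) and (3.3), the birational morphism $U\to H\times Y$ is finite. Since the target is normal, it is an isomorphism. We obtain a morphism $\Phi\colon H\times Y\to X$ over $Y$.

By (3.3), a general point of $X$ lies on only one $G_h$, so $\Phi$ is birational. If some $\Phi^{-1}(x)$ had positive dimension, then $\operatorname{Ch}_N(x)$ would contain infinitely many subvarieties of dimension $d$, contradicting (3.2). So $\Phi$ is finite, and hence an isomorphism. Finally $H\cong F$. ∎

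## 4. Lifting breakable curves

In this section $X$ is a Fano manifold, and $f\colon X\to Y$ is a contraction of fiber type with $K_Y$ Cartier. A *lifting* of a non-constant morphism $g\colon\mathbb P^1\to Y$ is a morphism $\sigma\colon\mathbb P^1\to X$ with $f\circ\sigma=g$. Equivalently, it is a section of
$$X_g:=X\times_Y\mathbb P^1\longrightarrow\mathbb P^1 .$$
Its degree is $\deg\sigma^*(-K_X)$.

**Lemma 4.1.** *Suppose that $g$ has a lifting, and let $M$ be the scheme of its liftings of minimal degree. Then $M$ is proper, and for every $t\in\mathbb P^1$ the evaluation $M\to f^{-1}(g(t))$ is finite.*

*Proof.* A limit of sections of $X_g\to\mathbb P^1$ is the sum of a section and an effective vertical cycle. Vertical curves have positive degree, so by minimality there are none. Thus $M$ is proper.

Suppose that evaluation at $t$ contracts a complete curve $B\subseteq M$. Then the pull-back of an ample divisor under $B\times\mathbb P^1\to X$ has degree zero on $B\times\{t\}$, hence on every $B\times\{t'\}$. So all the liftings in $B$ coincide, which is absurd. ∎

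**Proposition 4.2.** *Let $V$ be a breakable free family of degree $\delta$ on $Y$, and $g$ a general member. Then $X_g\to\mathbb P^1$ is a trivial fibration with smooth fiber. Every lifting of $g$ has degree at least $\delta$, and those of degree $\delta$ are the constant sections.*

*Proof.* Consider the stable maps to $X$ of degree less than $\delta$ which are not contracted by $f$. They form a projective scheme, so their images under $f$ form a closed subset of $\overline M_{0,0}(Y)$. Each of them has fewer than $\delta$ non-contracted components, because $-K_X$ is ample and Cartier. As $V$ is breakable, it is not contained in this closed subset. So every lifting of $g$ has degree at least $\delta$.

The evaluation map of the space of free morphisms is smooth [Kol96, II.3.5.4], so its fiber product with $X$ is smooth. By generic smoothness, $X_g$ is smooth, and its relative anticanonical divisor is the pull-back of $L$. Its general fiber is a Fano manifold, so it has a section by [KMM92] and [GHS03].

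Let $c\ge\delta$ be the minimal degree of a lifting, and $M$ an irreducible component of the scheme of liftings of degree $c$. The normal bundle of such a section in $X_g$ has rank $m$ and degree $c-\delta$. Deformation theory and Lemma 4.1 give
$$c-\delta+m\le\dim M\le m .$$
Hence $c=\delta$ and $\dim M=m$.

So $M$ is a proper family of sections which covers $X_g$, and $L$ has degree zero on its members. Each member meets every fiber, so a general fiber dominates the quotient by $M$. By Proposition 3.1, $X_g\to\mathbb P^1$ is trivial. The divisor $L$ is then the pull-back of the anticanonical divisor of the fiber, which gives the last statement. ∎

*Proof of Theorem 1.1.* We first note that the $V_i$ generate $Y$. Suppose that a non-constant rational function is constant along their general members. These curves avoid its indeterminacy locus, so they are disjoint from its divisor of zeros. This contradicts the hypothesis.

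**1.** Over a dense open subset $U\subseteq Y$, a fixed multiple of the anticanonical divisor embeds the fibers of $f$ in a projective space. This gives a morphism $h$ from $U$ to a Hilbert scheme. By Rosenlicht's theorem, invariant rational functions separate the general orbits of the projective linear group in the closure of $\mathrm{PGL}\cdot h(U)$. By Proposition 4.2, their pull-backs to $Y$ are constant along the general member of each $V_i$. Hence they are constant, and the general fibers of $f$ are all isomorphic to $F$.

Let $\Gamma\subseteq Y$ be the set of points whose scheme-theoretic fiber is isomorphic to $F$. It is constructible and dense, and $f$ is smooth along these fibers.

Let $B\subset Y$ be a prime divisor. The general member of some $V_i$ meets $B$, and it does so outside any given proper closed subset of $B$. By Proposition 4.2 this curve is contained in $\Gamma$. So $\Gamma\cap B$ is dense in $B$. It follows that $\Gamma$ contains an open subset $Y^1$ whose complement has codimension at least two.

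**2.** The manifold $Y$ is rationally connected, hence simply connected, and so is $Y^1$. The monodromy on $H^2(F,\mathbb Q)$ is therefore trivial. By Deligne's global invariant cycle theorem, the restriction
$$\operatorname{Pic}(X)_{\mathbb Q}=H^2(X,\mathbb Q)\longrightarrow H^2(F,\mathbb Q)=\operatorname{Pic}(F)_{\mathbb Q}$$
is surjective.

Let $E_1,\dots,E_e$ be the exceptional prime divisors. They are exactly the prime divisors in the complement of $X^1:=f^{-1}(Y^1)$. A line bundle which is numerically trivial on $F$ is trivial on all fibers over $Y^1$, so on $X^1$ it is a pull-back from $Y^1$. Thus the kernel of the restriction is spanned by $f^*\operatorname{Pic}(Y)_{\mathbb Q}$ and the $E_j$.

Suppose that $\sum a_jE_j\sim f^*A$. Restricting to $X^1$ shows that $A\sim0$. Then $\sum a_jE_j$ is the divisor of a function which is regular on $X^1$. This function comes from $Y^1$, so it is constant and all $a_j$ vanish.

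Hence $\rho_X=\rho_Y+\rho_F+e$. We also get $\dim\mathcal N_1(F,X)=\rho_F$ and $\dim\ker f_*=\rho_F+e$, so $f$ is quasi elementary exactly when $e=0$.

**3.** By the theorem of Fischer and Grauert, $X^1\to Y^1$ is locally trivial in the analytic topology. So $\operatorname{Isom}_{Y^1}(Y^1\times F,X^1)$ is a finite étale cover of $Y^1$, and it has a section. As $e=0$, the Fano manifolds $X$ and $Y\times F$ are isomorphic in codimension one over $Y$. This identifies their anticanonical rings, so the birational map is an isomorphism. ∎

## 5. Fano manifolds with a contraction onto a variety generated by conics

In this section we prove Theorem 1.2, and we keep its notation.

A *conic* is a genus zero stable map of degree two. Since $-K_X$ and $-K_Y$ are ample and Cartier, a conic in $X$ or $Y$ is of one of two kinds. Either its domain is $\mathbb P^1$, and we call it *unbroken*; or its domain has two components, each mapping birationally onto a line. An unbroken conic may be a double cover of a line.

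By Proposition 4.2, the liftings of degree two of the general members of $V_i$ form an irreducible family. Let $W_i\subseteq\overline M_{0,0}(X)$ be its closure. Then $W_i$ covers $X$, and $f$ maps $W_i$ onto $V_i$.

We call a member of $W_i$ *bad* if one of its components is contracted by $f$. A bad member consists of two lines $\sigma$ and $\ell$, where $f(\ell)$ is a point and $f\circ\sigma$ is an unbroken member of $V_i$. In particular
$$L\cdot\sigma=-1.\tag{5.1}$$

**Proposition 5.2.** *If $Y_{reg}$ is simply connected and no $W_i$ has a bad member, then $X\cong Y\times F$ over $Y$.*

*Proof.* On every component of a member of $W_i$, both $-K_X$ and $-f^*K_Y$ have positive degree. Both have total degree two. So $L$ has degree zero on every component.

Let $q\colon X^*\to T$ be the quotient by the $W_i$, and $\overline T$ a projective compactification of $T$. For general $y\in Y$, let $T_y\subseteq\overline T$ be the closure of $q(f^{-1}(y)\cap X^*)$. This defines a rational map $Y\dashrightarrow\operatorname{Chow}(\overline T)$.

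Let $g\in V_i$ be general. The constant sections of $X_g$ are members of $W_i$, so $q$ contracts those which meet $X^*$. Hence $T_{g(t)}=T_{g(t')}$ for general $t,t'\in\mathbb P^1$. Since the $V_i$ generate $Y$, the subvariety $T_y$ does not depend on $y$. The union of the $T_y$ is dense in $\overline T$, so $F$ dominates $T$, and Proposition 3.1 applies. ∎

It remains to exclude bad members.

**Lemma 5.3.** *If $f$ is smooth, no $W_i$ has a bad member.*

*Proof.* Let $\sigma\cup\ell$ be a bad member and set $g_0=f\circ\sigma$. Choose a smooth pointed curve $(\Delta,0)$ and a deformation $(g_s)_{s\in\Delta}$ of $g_0$ whose general member is general in $V_i$.

The varieties $X_{g_s}$ form a smooth family over $\Delta$. By (5.1), the normal bundle of $\sigma$ in $X_{g_0}$ has rank $m$ and degree $-1$. So the relative space of sections has dimension at least $(m-1)+1=m$ at $\sigma$.

By Proposition 4.2, no component through $\sigma$ dominates $\Delta$. Hence the liftings of $g_0$ of degree one form a family of dimension at least $m$. By Lemma 4.1 they cover the manifold $X_{g_0}$. A general member of a covering family has nef normal bundle, which contradicts (5.1). ∎

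In the quasi elementary case, $\sigma$ could lie in the critical locus of $f$, and the relative dimension estimate is not available. We use deformations in $X$ instead, together with a divisor class on $Y$.

**Lemma 5.4.** *Suppose that $f$ is quasi elementary and that $Y$ contains no surface $P$ with $\mathcal N_1(P,Y)=\mathbb R[V_i]$. Then $W_i$ has no bad member.*

*Proof.* Set $\gamma=[V_i]$, and suppose that $\sigma\cup\ell$ is a bad member. Note that $d\ge2$, since $\mathbb P^1$ has no breakable family.

Let $\Sigma$ be an irreducible component of $\overline M_{0,0}(X)$ containing $\sigma$. All its members are lines, and $\dim\Sigma\ge n-2$. Its image $J\subseteq\overline M_{0,0}(Y)$ is a closed family of unbroken conics of class $\gamma$. We call their images *$J$-curves*.

By (C1) and the hypothesis, the chains of $J$-curves of bounded length starting at a given point sweep out a set of dimension at most one. Therefore
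$$\text{every }J\text{-curve meets only finitely many }J\text{-curves}.\tag{5.5}$$

**Step 1. The union $D$ of the lines in $\Sigma$ is a prime divisor.**

Let $x\in D$. By (C1), every curve in the union of the lines of $\Sigma$ through $x$ has class proportional to $[\sigma]$. So $f$ is finite on this union. Its image is a curve by (5.5), and hence only finitely many lines of $\Sigma$ pass through $x$. Thus $\dim D=\dim\Sigma+1\ge n-1$. On the other hand $D\neq X$, since lines cannot cover $X$.

**Step 2. We have $f(D)\neq Y$.**

Otherwise $J$ covers $Y$. Let $r\colon Y^*\to R$ be its quotient. A general fiber $C$ of $r$ is a $J$-curve. It is smooth, lies in $Y_{reg}$, and has trivial normal bundle, so it has degree two and class $\gamma$.

Let $C'$ be the image of a general member of $V_i$, and suppose that $r$ is not constant on $C'$. Choose a hyperplane section of $R$ which meets $r(C'\cap Y^*)$ without containing it. The closure of its preimage is a Cartier divisor by Lemma 2.1(1). It is positive on $C'$ and trivial on $C$, although their classes are proportional. This is impossible.

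So $C'$ is a general fiber of $r$. Then the general member of $V_i$ belongs to $J$, and $V_i\subseteq J$. This contradicts the breakability of $V_i$.

**Step 3. A divisor class which is trivial on $\gamma$.**

Set
$$\Lambda:=f_*(L^{m+1}).$$
This is a Weil divisor class on $Y$, and it is Cartier because $Y$ is factorial. Let $Y^0$ be as in Lemma 2.1(3). For any non-constant $h\colon\mathbb P^1\to Y^0$, flatness and the compatibility of push-forward with Gysin pull-back give
$$\deg h^*\Lambda=L^{m+1}\cdot[X_h].\tag{5.6}$$

A general $g\in V_i$ has image in $Y^0$. By Proposition 4.2, the restriction of $L$ to $X_g$ is pulled back from a variety of dimension $m$. Hence
$$\Lambda\cdot\gamma=0.\tag{5.7}$$

**Step 4. The class $\Lambda$ is negative on a $J$-curve.**

By Step 2 and Lemma 2.1(2), $B:=f(D)$ is a divisor and $D=f^{-1}(B)$. By (5.5), the $J$-curves which meet $Y\smallsetminus Y^0$ sweep out a set of dimension at most $d-2$. So there is a $J$-curve $C\subset Y^0$.

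Only finitely many members of $J$ have image $C$. This is clear if $C$ has degree two. If $C$ is a line, these members are double covers of its normalization with irreducible domain. Such covers are parametrized by the affine variety of unordered pairs of distinct points of $\mathbb P^1$, while $J$ is proper.

Let $Z$ be an irreducible component of $f^{-1}(C)$. By flatness, it has dimension $m+1$ and dominates $C$. Since $Z\subseteq D$, every point of $Z$ lies on a line of $\Sigma$. For a general point of $Z$, this line maps onto $C$, by (5.5).

Hence there are a member $g\in J$ with image $C$, and an irreducible component $M$ of the scheme of its liftings of degree one, such that $M\times\mathbb P^1\to X$ has image $Z$. By Lemma 4.1, $M$ is proper of dimension $m$, so this map is generically finite.

We may replace $M$ by the normalization of its reduction. By (5.1), the pull-back of $L$ to $M\times\mathbb P^1$ has the form $A\boxtimes\mathcal O_{\mathbb P^1}(-1)$. The line bundle $A$ is ample, because evaluation at a point maps $M$ finitely to a fiber of $f$. Therefore
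$$\deg(M\times\mathbb P^1\to Z)\,\bigl(L^{m+1}\cdot Z\bigr)=-(m+1)A^m<0 .$$

This holds for every component $Z$. Applying (5.6) to the normalization of $C$ gives $\Lambda\cdot C<0$. Since $[C]$ is a positive multiple of $\gamma$, this contradicts (5.7). ∎

*Proof of Theorem 1.2.* In case 1, $Y_{reg}$ is simply connected by Lemma 2.1(4). In cases 2 and 3, $Y$ is a Fano manifold, so it is simply connected.

There are no bad members: this is Lemma 5.4 in case 1 and Lemma 5.3 in case 2, and in case 3 a bad member would contain a line contracted by $f$. The statement follows from Proposition 5.2. ∎

## 6. Applications and examples

*Proof of Corollary 1.3.* We check the hypotheses of Theorem 1.2(1) for each type.

**Type 1.** Let $V_i$ be the free family containing the general fiber of $p_i$. It is breakable, since $p_i$ is flat and has a reducible fiber. The $V_i$ generate $Y$ by assumption. A surface $P$ with $\mathcal N_1(P,Y)=\mathbb R[V_i]$ would be contracted to a point by $p_i$, which is impossible.

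**Type 2.** Let $H_0,\dots,H_d$ be the pull-backs of $\mathcal O(1)$ from the factors. By the Lefschetz theorem they form a basis of $\operatorname{Pic}Y$, and $-K_Y=\sum H_i$.

For $i<j$, let $p_{ij}\colon Y\to(\mathbb P^1)^{d-1}$ forget the factors $i$ and $j$. Its general fiber is a smooth curve of bidegree $(1,1)$, and defines a free family $V_{ij}$ of degree two.

In these two factors, the equation of $Y$ is a $2\times2$ matrix of multilinear forms on the base. Its determinant vanishes on a non-empty divisor. The matrix itself does not vanish along a divisor, since $Y$ is irreducible. So it has rank one at some point. Near that point $p_{ij}$ is a flat family of nodal curves with a reducible member, and $V_{ij}$ is breakable.

A surface contracted by $p_{ij}$ is a whole $\mathbb P^1\times\mathbb P^1$, whose rulings are numerically independent. So the condition on surfaces holds.

Both $\sum_{i<j}[V_{ij}]$ and $(-K_Y)^{d-1}$ have the same degree on all the $H_i$, so they are positively proportional. Hence every prime divisor is positive on some $V_{ij}$. As in the proof of Theorem 1.1, the $V_{ij}$ generate $Y$. Moreover every equidimensional contraction of fiber type onto $Y$ is quasi elementary, by Theorem 1.1(2).

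**Type 3.** Let $v$ be as in the statement, and let $V_v$ be the free family containing the general orbit closure of $v$. Its class has degree one on the invariant divisors $D_v$ and $D_{-v}$, and degree zero on all the others.

By the generalized Euler sequence, every unbroken member of $V_v$ is free, with pulled-back tangent bundle $\mathcal O(2)\oplus\mathcal O^{\oplus(d-1)}$. If all members were unbroken, the universal $\mathbb P^1$-bundle would be étale over $Y$, hence isomorphic to $Y$. This is excluded, so $V_v$ is breakable.

On a surface $P$ with $\mathcal N_1(P,Y)=\mathbb R[V_v]$, both $D_v$ and $D_{-v}$ would be ample. This is impossible because they are disjoint.

Finally, a rational function which is constant along the general member of every $V_v$ is invariant under the torus, hence constant.

**Products.** Let $f\colon X\to Y\times Y'$ be quasi elementary, let $h\colon X\to Y$ be its composition with the projection, and let $G$ be a general fiber of $h$. Then $\mathcal N_1(G,X)$ contains $\ker f_*$, and $f_*$ maps it onto the kernel of $\mathcal N_1(Y\times Y')\to\mathcal N_1(Y)$. So $h$ is quasi elementary, and $X\cong Y\times G$. ∎

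**Example 6.1 (Surfaces).** Let $S$ be a del Pezzo surface with $\rho_S\ge3$, written as a blow-up of $\mathbb P^2$ at points $p_1,p_2,\dots$. The pencils of lines through $p_1$ and through $p_2$ give two conic bundles, each with a reducible fiber. So $S$ is of type 1.

On $\mathbb P^1\times\mathbb P^1$ the two rulings generate, but they are not breakable. The Fano threefold $\mathbb P(\mathcal O\oplus\mathcal O(1,1))$ shows that breakability cannot be dropped in Theorem 1.2.

**Example 6.2 (Exceptional divisors).** Let $S'\to S$ be the blow-up of a point, where both surfaces are del Pezzo and $\rho_S\ge4$. The three pencils through $p_1,p_2,p_3$ show that the hypothesis of Theorem 1.1 holds when $\rho_S=4$. For any Fano manifold $F$, the contraction $S'\times F\to S$ has $e=1$ and is not a projection. So the term $e$ in Theorem 1.1 is needed, and Theorem 1.2 requires some assumption on $f$.

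**Example 6.3 (Picard number one).** Let $Y\subset\mathbb P^4$ be a general quartic threefold. Its conics form an irreducible two-dimensional family, which covers $Y$ and contains pairs of distinct lines [CMW80]. Since $\rho_Y=1$, Theorem 1.1 applies to every contraction of fiber type from a Fano manifold onto $Y$. By Theorem 1.2, such a contraction is the projection of a product if it is smooth or contracts no line. Thus the splitting phenomenon is not confined to targets of large Picard number.

**Remark 6.4.** If $f$ is quasi elementary, $\dim Y=3$ and $\rho_Y\ge4$, then $Y$ contains no surface $P$ with $\dim\mathcal N_1(P,Y)=1$, by [Cas08, Proposition 3.16]. In this case the condition on surfaces in Theorem 1.2(1) is automatic.
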